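\documentclass[oneside, 12pt]{amsart}
\usepackage{amscd, amssymb, amsmath, mathrsfs}
\usepackage[english]{babel}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\alg}{\text{\rm alg}}
\newcommand{\op}{\text{\rm op}}
\newcommand{\sep}{\text{\rm sep}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\primid}{\mathfrak{p}}
\renewcommand{\O}{\mathscr{O}}

\numberwithin{equation}{section}

\begin{document}

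\title[Algebraic loops from specializations]
      {Algebraic loops from \\ finitely many specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ulling and Schr\"oer proved that algebraic loops form a dense subgroup
of the algebraic fundamental group of a connected separated scheme of finite type
over a field, and the whole group if the scheme is proper.
We give a short proof that needs no Macaulayfication, Lefschetz theorem or
Bertini theorem. It shows that one always gets the whole group, whether or not
the scheme is proper or separated. The idea is to replace closed curves by a
finite graph whose edges are three-point schemes representing specializations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Grothendieck defined the algebraic fundamental group $\pi_1^\alg(X,x_0)$ of a
connected scheme through its action on the fibers of finite \'etale coverings
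\cite{SGA1}. R\"ulling and Schr\"oer \cite{RS} found a way to describe
its elements by loops, as in topology. Their \emph{algebraic loops} are morphisms
$I\to X$, where $I$ is a reduced, simply connected, affine scheme of dimension one
with two endpoints lying over $x_0$. Identifying loops that have the same
monodromy, they obtain a group $\pi_0\Omega^\alg(X,x_0)$ and an injective
homomorphism
\begin{equation}\tag{1}\label{eq:main}
\pi_0\Omega^\alg(X,x_0)^\op\lra\pi_1^\alg(X,x_0).
\end{equation}
Their main result (\cite{RS}, Theorem 4.4) concerns connected separated schemes of
finite type over a field $k$, with base point $x_0:\Spec(k^\sep)\to X$. It states
that \eqref{eq:main} has dense image, and is bijective if $X$ is proper.

Their proof, the only one we know of, looks for closed curves in $X$ over which
connected coverings stay connected. For proper $X$ it combines Chow's Lemma,
Kawasaki's Macaulayfication \cite{Kawasaki}, Serre duality and Serre vanishing in
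an induction on the dimension. Density requires a second induction, based on
Bertini's Theorem. In this note we replace both inductions by one explicit
construction, which uses none of these tools and gives more, see
Theorem \ref{thm:main}:

\begin{maintheorem}
Let $X$ be a connected scheme of finite type over a field, or more generally a
connected noetherian scheme with finite normalization. Then \eqref{eq:main} is
bijective for every base point $x_0:\Spec(K)\to X$ with $K$ separably closed.
\end{maintheorem}

This contains both assertions of R\"ulling and Schr\"oer. It also shows that
bijectivity persists for non-proper schemes, contrary to the expectation
expressed in \cite{RS}.

Our starting point is that a one-dimensional scheme over $X$ need not factor
through a curve. Each point of a noetherian integral scheme can be joined
to the \emph{generic point} by a one-dimensional scheme with just three points,
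which we call an \emph{edge}. It comes from the extended Rees algebra, that is,
from deformation to the normal cone (\cite{Fulton}, Chapter 5), see
Section \ref{sec:edges}. A connected covering of a normal scheme has only one
generic point, so all lifts of all edges meet there. In Section \ref{sec:graph}
we use this to glue finitely many edges into a scheme $C\to X$ over which every
connected covering stays connected. The loops are then read off from the universal
covering of $C$ in Section \ref{sec:proof}. Besides generalities on coverings and
the finiteness of normalization, the only inputs are Krull's Principal Ideal
Theorem and the gluing of affine schemes along closed subschemes \cite{Ferrand}.

Two ideas are taken from \cite{RS}, and are proved here in the form we need.
The first is to choose a point on each connected component of a fiber product
$Y\times_XY$ (\cite{RS}, proof of Lemma 5.3). It goes back to the van Kampen
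theorems in \cite{SGA1}, Expos\'e IX, Section 5, and \cite{Stix}; see \cite{YZ} for
a recent application of such theorems to the normalization. The second is to use
a universal covering as interval (\cite{RS}, Section 7, compare also \cite{VW}).
We do not recover the Lefschetz type theorem on closed curves in proper schemes
(\cite{RS}, Proposition 5.5), which is of independent interest.

\section{Algebraic loops}
\label{sec:loops}

In this section we recall the definitions and state the result. Throughout,
$K$ is a separably closed field, and connected schemes are non-empty.

\begin{para}\label{para:coverings}
By a \emph{covering} we mean a finite \'etale morphism $U\to X$, and we write
$U_T=U\times_XT$ for its base change to an $X$-scheme $T$. A covering is
\emph{trivial} if it is a finite sum of copies of $X$. The image of a covering is
open and closed. If $X$ is connected, then $U$ has finitely many connected
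components, and each of them surjects onto $X$.

Let $X$ be connected and $x_0:\Spec(K)\to X$ be a morphism. Write $\Phi_{x_0}(U)$
for the set of lifts of $x_0$ to $U$. The group $\pi_1^\alg(X,x_0)$ consists of the
automorphisms of the functor $\Phi_{x_0}$. We use two formal properties
(\cite{SGA1}, Expos\'e V, Section 4 and Proposition 6.9; see \cite{Lenstra} for the
theory without noetherian hypotheses):
\begin{enumerate}
\item
There is a filtered inverse system of connected coverings $X_\lambda\to X$, with
compatible lifts of $x_0$, such that each covering of $X$ becomes trivial over
some $X_\lambda$.
\item
A morphism $(C,c_0)\to(X,x_0)$ of pointed connected schemes induces a surjection
of fundamental groups if $U_C$ is connected for each connected covering $U\to X$.
\end{enumerate}
\end{para}

\begin{definition}[\cite{RS}, Definitions 3.1 and 4.1]
An \emph{interval scheme} is a reduced, connected, affine scheme $I$ of dimension
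one that has only trivial coverings, together with closed embeddings
$a_0,a_1:\Spec(K)\to I$. An \emph{algebraic loop} at $x_0$ is a morphism
$w:I\to X$ from an interval scheme with $w\circ a_0=w\circ a_1=x_0$.
\end{definition}

\begin{para}\label{para:monodromy}
Let $w$ be such a loop, $U\to X$ be a covering and $u\in\Phi_{x_0}(U)$. Since $U_I$
is trivial, there is a unique lift $\tilde w:I\to U$ of $w$ with
$\tilde w\circ a_0=u$. The rule $\mu_w(u)=\tilde w\circ a_1$ defines the
\emph{monodromy} $\mu_w\in\pi_1^\alg(X,x_0)$. The elements of
$\pi_0\Omega^\alg(X,x_0)$ are the classes of loops with equal monodromy, the group
law is concatenation, and \eqref{eq:main} is the map $[w]\mapsto\mu_w$. It is
injective by definition, so only its surjectivity is at issue.
\end{para}

By the \emph{normalization} $Y\to X$ of a noetherian scheme we mean the sum of the
normalizations of its reduced irreducible components. It is surjective. By
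E.~Noether's classical theorem, it is finite if $X$ is of finite type over a field.

\begin{theorem}\label{thm:main}
Let $X$ be a connected noetherian scheme whose normalization $Y\to X$ is finite, and
let $x_0:\Spec(K)\to X$ be a morphism. Then each element of $\pi_1^\alg(X,x_0)$ is
the monodromy of an algebraic loop at $x_0$.
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\section{Edges}
\label{sec:edges}

The following lemma turns a specialization into a one-dimensional scheme in which
both ends are closed points.

\begin{lemma}\label{lem:edge}
Let $R$ be a noetherian local domain, possibly a field. There is an integral affine
$R$-scheme $E$ consisting of a generic point and two closed points $e\neq e'$, such
that $e$ maps to the closed point of $\Spec(R)$, whereas $e'$ maps to the generic
point and has residue field $\Frac(R)$.
\end{lemma}

\begin{proof}
Let $\maxid\subset R$ be the maximal ideal, and consider the noetherian domain
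\[
A=R[t,\maxid t^{-1}]\subset R[t,t^{-1}].
\]
For each element of $A$ the coefficient of $t^{-1}$ lies in $\maxid$, so $t$ is not
a unit in $A$. Choose a prime ideal $\primid$ minimal over $tA$. It contains
$\maxid=t\cdot\maxid t^{-1}$, hence lies over $\maxid$.

Modulo $\primid'=(t-1)A$, the generators $t$ and $rt^{-1}$ with $r\in\maxid$ become
$1$ and $r$. Thus evaluation at $t=1$ gives $A/\primid'=R$. So $\primid'$ is a prime
ideal lying over $0$, with residue field $\Frac(R)$, and $t\notin\primid'$ shows
$\primid'\neq\primid$.

By Krull's Principal Ideal Theorem, both primes have height one. Let $E$ be the
spectrum of the localization of $A$ at the complement of $\primid\cup\primid'$. By
prime avoidance, its points are the zero ideal, $e=\primid$ and $e'=\primid'$.
\end{proof}

We call $(E,e,e')$ an \emph{edge} for $R$. Edges will be glued as follows.

\begin{para}\label{para:gluing}
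Let $D$ and $\Sigma$ be affine schemes, $Z\subset D$ be a closed subscheme, and
$Z\to\Sigma$ be any morphism. Let $C$ be the spectrum of the ring
$\O(D)\times_{\O(Z)}\O(\Sigma)$. Then the square
\[
\begin{CD}
Z @>>> D\\
@VVV @VVV\\
\Sigma @>>> C
\end{CD}
\]
is cocartesian, both in schemes and in topological spaces. Moreover, $\Sigma\to C$
is a closed embedding and $D\smallsetminus Z\to C\smallsetminus\Sigma$ is an
isomorphism. See \cite{Ferrand}, Th\'eor\`eme 5.1, or \cite{TT}, Proposition 3.3.2
and Theorem 4.2.1.
\end{para}

\section{A graph that preserves connectedness}
\label{sec:graph}

We first choose the vertices of the graph. The point is that one finite set serves
all coverings at once.

\begin{lemma}\label{lem:vertices}
Let $Y\to X$ be a finite morphism of noetherian schemes. There is a finite set
$S\subset X$ with the following property: If $U\to X$ is a covering and $W,W'$ are
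connected components of $U_Y$ whose images in $U$ meet, then these images have a
common point lying over $S$.
\end{lemma}

\begin{proof}
Choose a point on each connected component of the noetherian scheme $Y\times_XY$,
and let $S$ be the set of their images in $X$. The scheme $W\times_UW'$ is
non-empty, and it is open and closed in
\[
U_Y\times_UU_Y=U\times_X(Y\times_XY).
\]
Hence its image in $Y\times_XY$ is non-empty, open and closed, so it contains one
of the chosen points. Thus $W\times_UW'$ has a point over $S$, and the image of
this point in $U$ is as required.
\end{proof}

\begin{proposition}\label{prop:graph}
Let $(X,x_0)$ be as in Theorem \ref{thm:main}. Then there are a reduced affine
scheme $C$ of dimension one, a closed embedding $c_0:\Spec(K)\to C$ and a morphism
$f:C\to X$ with $f\circ c_0=x_0$, such that $U_C$ is connected for each connected
covering $U\to X$. In particular, $C$ is connected.
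\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:vertices} to the normalization $Y\to X$, and enlarge $S$ by
the image of $x_0$ and the images of the generic points of $Y$. Let
$y_1,\ldots,y_n$ be the points of $Y$ over $S$. For $1\leq i\leq n$, choose an edge
$(E_i,e_i,e_i')$ for the ring $\O_{Y,y_i}$. The morphism $E_i\to Y$ sends $e_i$ to
$y_i$, and $e_i'$ to a generic point of $Y$. To accommodate the base point, choose
also an edge $(E_0,e_0,e_0')$ for the field $K$, viewed as an $X$-scheme via $x_0$.
Set
\[
D=E_0\amalg\ldots\amalg E_n\quad\text{and}\quad
\Sigma=\coprod_{s\in S}\Spec\kappa(s),
\]
and let $Z\subset D$ be the reduced subscheme formed by all closed points except
$e_0'$. These points lie over $S$, so $Z\to X$ factors through $\Sigma$. Now
\ref{para:gluing} gives an affine scheme $C=D\amalg_Z\Sigma$ and a morphism
$f:C\to X$.

The scheme $C$ is reduced, because $\O(C)\subset\O(D)\times\O(\Sigma)$. It consists
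of the points of $\Sigma$ and the point $e_0'$, which are closed, and the generic
points of the edges, which are open and not closed. Hence $\dim(C)=1$. The closed
point $e_0'\in C$ still has residue field $K$, and defines the closed embedding
$c_0$ over $x_0$.

Let $U\to X$ be a connected covering. Call a point of $U$ \emph{marked} if it lies
over $S$. The marked points are precisely the points of $U_\Sigma$, so we may also
regard them as points of $U_C$. Since $U_Z\to U_C$ factors through $U_\Sigma$, a
point of $U_Z$ has the same marked point as its image in $U$ and in $U_C$.

The scheme $U_C$ is the union of $U_\Sigma$ and the images of the connected
components of the $U_{E_i}$. Each such component surjects onto $E_i$, so it has a
point over $e_i\in Z$. Thus every connected component of $U_C$ contains a marked
point. It remains to see that all marked points lie in the same component.

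Let $W$ be a connected component of $U_Y$. Being \'etale over $Y$, it is noetherian
and normal, hence irreducible. As \'etale morphisms preserve the dimension of local
rings, its generic point $\xi$ is the one and only point of $W$ over a generic
point of $Y$. Suppose that $z\in W$ has marked image in $U$. Then $z$ lies over some
$y_i$, so the covering $W\times_YE_i\to E_i$ has a point mapping to $z\in W$ and to
$e_i\in E_i$. The connected component $P$ of this point also contains a point over
$e_i'$, whose image in $W$ can only be $\xi$. The image of $P\subset U_{E_i}$ in
$U_C$ is connected and contains the marked points given by $z$ and $\xi$. So all
marked points in the image of $W\to U$ lie in one connected component of $U_C$.

As $W$ varies, these images form a finite closed cover of the connected space $U$.
Hence any two of them are linked by a chain in which consecutive members meet. By
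Lemma \ref{lem:vertices}, consecutive members share a marked point. Therefore all
marked points lie in one connected component of $U_C$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $(X,x_0)$ be as in Theorem \ref{thm:main}, and take $f:(C,c_0)\to(X,x_0)$ from
Proposition \ref{prop:graph}. By \ref{para:coverings} (ii), the homomorphism
$f_*:\pi_1^\alg(C,c_0)\to\pi_1^\alg(X,x_0)$ is surjective. For a loop $w$ at $c_0$,
the definition of monodromy gives $\mu_{f\circ w}=f_*(\mu_w)$. So it suffices to
realize a given $g\in\pi_1^\alg(C,c_0)$ by a loop in $C$.

Choose connected coverings $C_\lambda\to C$ with compatible points
$c_\lambda\in\Phi_{c_0}(C_\lambda)$ as in \ref{para:coverings} (i). Since $g$ is a
natural transformation, the points $g(c_\lambda)$ are compatible as well. Set
\[
I=\varprojlim C_\lambda=\Spec\bigl(\varinjlim\O(C_\lambda)\bigr),\qquad
a_0=(c_\lambda)_\lambda,\qquad a_1=(g(c_\lambda))_\lambda,
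\]
and let $w:I\to C$ be the projection. Then $w\circ a_0=w\circ a_1=c_0$.

We check that $(I,a_0,a_1)$ is an interval scheme. Each $\O(C_\lambda)$ is a reduced
integral extension of $\O(C)$ without non-trivial idempotents, and these properties
pass to the direct limit. Hence $I$ is reduced, connected and one-dimensional. The
ring maps $\O(I)\to K$ given by $a_0$ and $a_1$ are already surjective on $\O(C)$, so
$a_0$ and $a_1$ are closed embeddings. Every covering of $I$ has the form
$V\times_{C_\lambda}I$ for some $\lambda$ and some covering $V\to C_\lambda$
(\cite{EGAIV}, (8.8.2), (8.10.5) and (17.7.8)). It is open and closed in
$V\times_CI$, because the diagonal of $C_\lambda\to C$ is open and closed. Now
$V\times_CI\to I$ is trivial by the choice of the inverse system, and $I$ is
connected, so $V\times_{C_\lambda}I\to I$ is trivial too.

Thus $w$ is an algebraic loop. To compute its monodromy, let $V\to C$ be a covering
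and $v\in\Phi_{c_0}(V)$. As $V$ becomes trivial over some $C_\lambda$, there is a
$C$-morphism $h:C_\lambda\to V$ with $h\circ c_\lambda=v$. The composition
$I\to C_\lambda\to V$ is the lift of $w$ starting at $v$, and therefore
\[
\mu_w(v)=h\circ g(c_\lambda)=g(h\circ c_\lambda)=g(v).
\]
Hence $\mu_w=g$, which proves Theorem \ref{thm:main}. \qed

\begin{remark}
For non-proper schemes one has to leave closed curves behind, as a variation on
\cite{RS}, Remark 5.2, shows. Let $X=\Spec\overline{\mathbb{F}}_p[x,y]$, with the
origin as base point. A loop whose image is not dense factors through the zero
scheme of a polynomial $q\neq0$, so it acts trivially on the fibers of the
Artin--Schreier coverings $z^p-z=x^mq$. Those with $\deg(x^mq)$ prime to $p$ define
infinitely many distinct characters $\pi_1^\alg(X,x_0)\to\mathbb{Z}/p$, because a
non-zero polynomial of the form $r^p-r$ has degree divisible by $p$. Their common
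kernel is closed and of infinite index, so it has Haar measure zero. Since there
are only countably many $q$, almost all elements of $\pi_1^\alg(X,x_0)$ are realized
only by loops with dense image.
\end{remark}

\end{document}
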